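\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\IC}{\#\mathrm{IC}_{\FF}}
\newcommand{\tr}{\operatorname{tr}}

\title{\bf Counting Irreducible Components\\ over a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Polynomial equations over a finite field define a scheme with finitely many
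irreducible components over that field. We prove that counting them is complete
for polynomial space, for every fixed finite field. This holds already for
radical zero-dimensional ideals generated by $n$ quadrics in $n$ variables.
The proof turns the Frobenius map into a matrix product of exponential length,
and it recovers a Boolean computation from that product by interpolation.
\end{abstract}

\section{Introduction}

Fix a finite field $\FF$ of characteristic $p$. Polynomials
$f_1,\ldots,f_m \in \FF[x_1,\ldots,x_n]$ define an affine scheme $X$. Its
irreducible components correspond to the minimal primes over
$\langle f_1,\ldots,f_m\rangle$ in $\FF[x_1,\ldots,x_n]$, and we write
$\omega(X)$ for their number. Thus components are taken over $\FF$, and not over
the algebraic closure $\overline{\FF}$. If $X$ is finite, then $\omega(X)$ is
the number of cycles of the Frobenius map on the solutions in
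$\overline{\FF}{}^n$. It is also the number of distinct irreducible factors over
$\FF$ of the Chow form $\prod_{x \in X(\overline{\FF})} (u_0+u_1x_1+\cdots+u_nx_n)$.

Let $\IC$ denote the problem of computing $\omega(X)$ from $f_1,\ldots,f_m$.
The input may be given by lists of terms or by arithmetic circuits. This makes
no difference, since one new variable for each gate reduces all degrees to two.
We wish to know how hard $\IC$ is.

\begin{example}[Eight points] \label{ex:eight}
Let $\FF = \FF_2$ and $X = V\bigl(y^2+y+1,\ z^4+(y+1)z^2+z\bigr)$. Let $\theta$
be a root of the first equation, and introduce the matrix
\begin{equation} \label{eq:T}
T(a) \,=\, \begin{bmatrix} a & -1 \\ 1 & \phantom{-}0 \end{bmatrix}.
\end{equation}
The second equation says that squaring the entries of the column $(z^2,z)$
multiplies it by $T(y+1)$. Two Frobenius steps return $y$ to $\theta$, and they
act on the four values of $z$ above $\theta$ through $T(\theta)T(\theta+1)$.
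This product has trace $1$, so it has order three. Hence the eight points of
$X$ form cycles of lengths $2$ and $6$, and $\omega(X) = 2$.
\end{example}

Over $\CC$, B\"urgisser and Scheiblechner \cite{BS} showed that irreducible
components can be counted in polynomial space, and that this is at least as hard
as counting complex solutions. Scheiblechner \cite{Sch} proved that counting
\emph{connected} components is $\mathsf{PSPACE}$-hard. Several related problems
have recently moved from $\mathsf{PSPACE}$ down to the counting hierarchy
$\mathsf{CH}$. Andrews, Garg and Schost \cite{AGS} achieved this for the
dimension and the number of solutions. Andrews, Garg, Oliveira and Schost
\cite{AGOS} did so for the Chow forms of the equidimensional components.
They point out that the complexity of irreducible decomposition over $\CC$, and
of its counting version, is still unknown. In characteristic zero there are
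also upper bounds that assume the generalized Riemann hypothesis, such as
Weinberger's method for counting factors \cite{Wei} and the primality tests of
Garg, Oliveira and Saxena \cite{GOS}.

Over a finite field there is a similar gap. The problem $\IC$ is
$\#\mathsf{P}$-hard, because Boolean solutions are components, and we know of no
stronger lower bound in the literature. For earlier hardness results on
factoring over finite fields see Kaltofen and Koiran \cite{KK}.

This article closes the gap over every finite field. We prove that $\IC$ is
complete for polynomial space under polynomial-time Turing reductions
(Theorems \ref{thm:hard} and \ref{thm:upper}). Hardness holds already when $X$
is a reduced finite complete intersection of quadrics. So the irreducible
factors of a Chow form cannot be counted in $\mathsf{CH}$, unless
$\mathsf{CH} = \mathsf{PSPACE}$. We do not settle the problem over $\CC$.

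One would like the Frobenius map to step through the configurations of a
machine. This cannot be done directly, since it fixes every Boolean vector.
Our remedy is an auxiliary indeterminate, which we call the \emph{key}.

\begin{example}[A clock with two ticks] \label{ex:key}
Regard $\theta$ and $\theta^2$ in Example \ref{ex:eight} as the two positions of
a clock. We wish to apply $T(1)$ at the first tick and $T(0)$ at the second.
No polynomial $a(y)$ over $\FF_2$ satisfies $a(\theta) = 1$ and
$a(\theta^2) = 0$. But $a(S,y) = S+y+1$ does, once the key $S$ is set to
$\theta$. Keeping $S$ unknown, we find
$$ P(S) \,=\, \tr\, T\bigl(a(S,\theta^2)\bigr)\,T\bigl(a(S,\theta)\bigr) \,=\, S^2+S+1 . $$
The trace we want is $P(\theta)$. The Frobenius map yields $P(s)$ only for keys
$s$ that it fixes, and Example \ref{ex:eight} is the case $s=0$. If we replace
$x \mapsto x^2$ by $x \mapsto x^8$, then there are eight such keys. Their values
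determine the polynomial $P$, and hence $P(\theta)$.
\end{example}

Section \ref{sec:cycles} expresses the trace of a long matrix product through
numbers of components. Section \ref{sec:formulas} encodes quantified Boolean
formulas by such traces. In Section \ref{sec:clocks} we scale up Example
\ref{ex:key} to a clock with exponentially many ticks, and we prove the lower
bound. Section \ref{sec:space} contains the matching upper bound for schemes of
any dimension, along with a $p$-adic consequence and the questions that remain.

\section{Frobenius Cycles and Traces} \label{sec:cycles}

All systems in our lower bound have a simple shape. We call $f_1,\ldots,f_n$
\emph{triangular} if $f_i = x_i^{d_i} + \sum_{j < d_i} c_{ij} x_i^j$, where the
exponents are written in binary and the nonzero $c_{ij}$ are polynomials in
$x_1,\ldots,x_{i-1}$, given by circuits. The system is \emph{separable} if no
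$\partial f_i/\partial x_i$ vanishes at a solution. Its ideal is then radical
and zero-dimensional. Adding one variable and one equation for each gate
preserves the quotient ring. The result has equally many equations and
variables, and all its equations have degree at most two.

We \emph{arithmetize} a Boolean circuit by replacing negation with $1-x$ and
conjunction with $xy$. A circuit with $g$ gates yields polynomials of degree at
most $2^g$ that agree with it on Boolean inputs. In what follows,
$\FF_q = \FF[\xi]/\langle \pi_0 \rangle$ is an extension of $\FF$ with a given
irreducible polynomial $\pi_0$.

\begin{lemma}[Summation Formula] \label{lem:sum}
Consider a triangular system $X_c$ over $\FF_q$ whose coefficients are circuits
that also involve parameters $c \in \FF_q^l$. Let a Boolean circuit compute a
map $b \mapsto c(b)$ on $\{0,1\}^B$ such that every $X_{c(b)}$ is separable.
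In polynomial time one can construct a separable triangular system $X$ over
$\FF$ with $\omega(X) = \sum_b \omega(X_{c(b)})$.
\end{lemma}

\begin{proof}
Begin with the equations $b_j^2-b_j$ and $\pi_0(\xi)$. Their quotient ring is a
product of copies of $\FF_q$, one for each $b$. Arithmetization gives circuits
over $\FF$ in $(b,\xi)$ that represent the coordinates of $c(b)$ in this ring.
The constants from $\FF_q$ are polynomials in $\xi$. Substitute all of these into
$X_c$. The resulting scheme is the disjoint union of the $X_{c(b)}$.
\end{proof}

\begin{remark} \label{rmk:NP}
Take $\FF_q = \FF$. Let $X_{c(b)}$ be defined by $x^2-x$ if $b$ satisfies a
given formula, and by an irreducible quadric otherwise. Then
$\omega(X) - 2^B$ counts the satisfying assignments. Hence an oracle for
separable triangular systems solves all $\mathsf{NP}$ search problems.
\end{remark}

For the rest of this section we assume that $p^2$ divides $q$, and we write $F$
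for the map $x \mapsto x^q$. Let $\Theta$ be a finite reduced scheme over
$\FF_q$ whose points form one cycle of $F$, of length $L$ coprime to $q-1$.
Fix a point $\theta$ of $\Theta$ and a polynomial $a(y)$ over $\FF_q$. Put
\begin{equation} \label{eq:N}
N \,=\, T\bigl(a(F^{L-1}\theta)\bigr) \cdots T\bigl(a(F\theta)\bigr)\, T\bigl(a(\theta)\bigr).
\end{equation}
This matrix has determinant one. For $u,\gamma \in \FF_q^*$ we define the scheme
\begin{equation} \label{eq:X}
X(a,u,\gamma) \,=\, \bigl\{ (y,z,v) \,:\, y \in \Theta,\ \
z^{q^2} - u\,a(y)\,z^q + u^2 z = 0,\ \ v^{q-1} = \gamma \bigr\}.
\end{equation}
The last two equations are separable in $z$ and $v$. The values of $z$ above
$y = \theta$ form a two-dimensional $\FF_q$-vector space $Z$, and $F^L$ induces
a linear automorphism $\tau$ of $Z$. The next statement is the familiar link
between Lang's equation and the norm of a matrix \cite{Lang, Shi}.
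See \cite{MS} for its use in counting roots of linearized polynomials.

\begin{proposition}[Norm Formula] \label{prop:norm}
The automorphism $\tau$ and the matrix $u^L N$ have the same characteristic
polynomial.
\end{proposition}

\begin{proof}
For $z \in Z$ let $\mathbf{z}$ be the column $(z^q, uz)$. The equation for $z$
reads $F\mathbf{z} = u\,T(a(\theta))\,\mathbf{z}$. By iterating, we get
$F^L \mathbf{z} = u^L N \mathbf{z}$. If two nonzero columns of this kind satisfy
$\mathbf{z}' = c\,\mathbf{z}$, then $c^q = c$. Hence an $\FF_q$-basis of $Z$
gives a basis of $\overline{\FF}{}^2$. In these bases, $\tau$ and $u^LN$ have the
same matrix.
\end{proof}

We now recover the trace of $N$ from the numbers $\omega$. The parameter $u$
searches for the eigenvalues, and the parameter $\gamma$ filters the cycles by
length. Let $\mu$ and $\varphi$ be the functions of M\"obius and Euler. For each
divisor $d$ of $q-1$, choose $\gamma_d \in \FF_q^*$ of order $d$. Set
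\begin{equation} \label{eq:nu}
\nu(a,u) \,=\, \frac{1}{\varphi(q-1)} \sum_{d \,\mid\, q-1} \mu(d)\; \omega\bigl(X(a,u,\gamma_d)\bigr).
\end{equation}
For $\lambda \in \FF_q^*$, let $\kappa(\lambda) = 2\lambda$ if $\lambda^2 = 1$,
and $\kappa(\lambda) = \lambda$ otherwise. The sum $\kappa_0$ of all
$\kappa(\lambda)$ equals $1$ if $p=2$, and it equals $0$ if $p$ is odd.

\begin{proposition}[Trace Formula] \label{prop:trace}
Suppose that the eigenvalues of $N$ lie in $\FF_q$. Then each $\nu(a,u)$ is an
integer, and the following identity holds in $\FF_q$:
$$ \tr N \,=\, \kappa_0 \,-\, \sum_{u \in \FF_q^*} \kappa(u^L)\, \nu(a,u). $$
\end{proposition}

\begin{proof}
Each cycle of $\tau$ on $Z$, say of length $c$, corresponds to one cycle of $F$
on the pairs $(y,z)$, of length $Lc$. The roots of $v^{q-1} = \gamma_d$ satisfy
$Fv = \gamma_d v$, so they form $(q-1)/d$ cycles of length $d$. The product of
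two cycles of lengths $Lc$ and $d$ splits into $\gcd(Lc,d) = \gcd(c,d)$ cycles.
Our cycle of $\tau$ therefore contributes
$$ \sum_{d \,\mid\, q-1} \mu(d)\, \frac{q-1}{d}\, \gcd(c,d) \,=\,
(q-1) \prod_{\substack{\ell \,\mid\, q-1 \\ \ell \text{ prime}}}
\Bigl(1 - \frac{\gcd(c,\ell)}{\ell}\Bigr) $$
to the sum in (\ref{eq:nu}). This is $\varphi(q-1)$ if $c$ is coprime to $q-1$,
and it is zero otherwise. Thus $\nu(a,u)$ counts the cycles of $\tau$ whose
length is coprime to $q-1$.

By Proposition \ref{prop:norm}, the eigenvalues of $\tau$ lie in $\FF_q^*$, so
$\tau^{p(q-1)} = 1$. The cycles being counted are hence those of length $1$ or
$p$. They fill the space $G = \ker(\tau-1)^p$. Writing $G_1 = \ker(\tau-1)$, we
obtain
$$ \nu(a,u) \,=\, |G_1| + \frac{|G|-|G_1|}{p}. $$
If $1$ is not an eigenvalue of $\tau$, then this equals $1$. Otherwise $|G_1|$
and $|G|$ are divisible by $q$, hence by $p^2$, and $\nu(a,u) \equiv 0$ modulo
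$p$. Since $\det N = 1$, the second case occurs exactly when $u^L$ is an
eigenvalue of $N$. So $1-\nu(a,u)$ is the indicator of that event, modulo $p$.

The eigenvalues $\lambda$ and $\lambda^{-1}$ of $N$ are distinct unless
$\lambda^2=1$. Therefore $\tr N$ is the sum of $\kappa$ over the set of
eigenvalues. The claim follows because $u \mapsto u^L$ permutes $\FF_q^*$.
\end{proof}

\section{From Formulas to Matrix Products} \label{sec:formulas}

We next show that traces of long products of the matrices (\ref{eq:T}) are hard
to compute. Let
$$ \Psi \,=\, \exists x_1\, \forall x_2 \,\cdots\, \exists x_{h-1}\, \forall x_h \ \psi(x_1,\ldots,x_h) $$
be a quantified Boolean formula, with truth value $[\Psi] \in \{0,1\}$.
Computing $[\Psi]$ is $\mathsf{PSPACE}$-complete \cite{SM}. The construction
below is Barrington's commutator method \cite{Bar}, which Cai and Furst
\cite{CF} applied to polynomial space. We use elementary matrices, in the manner
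of Ben-Or and Cleve \cite{BC}. Details are included because we need the special
shape (\ref{eq:T}).

Let $\EE$ be the quadratic extension of $\FF$, and fix $\rho \in \EE^*$ with
$\rho^2 \neq 1$. Write $E_{12}(c)$ and $E_{21}(c)$ for the unipotent
$2 \times 2$ matrices with $c$ in the indicated position. The product
$$ H(x) \,=\, E_{12}\bigl((\rho-1)x\bigr)\, E_{21}(x)\, E_{12}\bigl((\rho^{-1}-1)x\bigr)\, E_{21}(-\rho x) $$
equals ${\rm diag}(\rho^x,\rho^{-x})$ for $x \in \{0,1\}$. Hence, for
$x,x' \in \{0,1\}$ and $c \in \EE$,
\begin{equation} \label{eq:nand}
E_{ij}\bigl(c\,(1-xx')\bigr) \,=\, E_{ij}(c)\, H(x)\, E_{ij}(c'x')\, H(x)^{-1}\, E_{ij}(-c'x').
\end{equation}
Here $c' = c/(1-\rho^{2})$ for $ij = 12$, and $c' = c/(1-\rho^{-2})$ for
$ij = 21$. The right hand side is a product of eleven elementary matrices. One
of them is constant. In each of the others, the off-diagonal entry is a constant
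multiple of $x$ or of $x'$.

\begin{proposition} \label{prop:word}
For every odd integer $L \geq 2 \cdot 11^h + 5$ there are
$a_0,\ldots,a_{L-1} \in \EE$ with
\begin{equation} \label{eq:word}
\tr \, T(a_{L-1}) \cdots T(a_1)\,T(a_0) \,=\, 2 + [\Psi].
\end{equation}
The entry $a_t$ is computable in polynomial time from $\Psi$ and the binary
expansions of $L$ and $t$.
\end{proposition}

\begin{proof}
Take the complete binary tree of height $h$ whose leaves carry the values of
$\psi$. Place the gate $1-xx'$ at each inner node. Two layers of these gates
form a disjunction of conjunctions, so the root has the value $[\Psi]$.

For a node of height $g$ with value $x$, and for all $ij$ and $c$, we define a
word of $11^g$ elementary matrices with product $E_{ij}(cx)$. At a leaf, the
word is this single matrix. At an inner node we apply (\ref{eq:nand}). We
replace its ten nonconstant factors by words for the two children, and we pad
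the constant factor with copies of $E_{12}(0)$ to length $11^{g-1}$. The letter
in a given position is found by following the base $11$ digits of that position
down the tree. This takes at most $h$ steps and one evaluation of $\psi$.

Take the word for $E_{12}([\Psi])$ at the root, and append $E_{21}(1)$. The
product now has trace $2+[\Psi]$. Pad the word with identity matrices to length
$(L-3)/2$, and rewrite its letters by
$$ E_{12}(c) = -\,T(c)\,T(0) \qquad \text{and} \qquad E_{21}(c) = -\,T(0)\,T(-c). $$
This gives $L-3$ factors and a known sign. We remove the sign by appending
either $T(1)^3 = -I$ or $T(-1)^3 = I$.
\end{proof}

\section{Clocks and Keys} \label{sec:clocks}

The product (\ref{eq:word}) is not of the form (\ref{eq:N}), because the entries
$a(F^t\theta)$ in (\ref{eq:N}) are conjugate to each other. This section relates
the two. We write $\mathsf{FPSPACE}$ for the class of functions with output of
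polynomial length that are computable in polynomial space.

\begin{theorem} \label{thm:hard}
For every finite field $\FF$, the problem $\IC$ is $\mathsf{FPSPACE}$-hard under
polynomial-time Turing reductions. This remains true for separable triangular
systems, and for radical zero-dimensional ideals generated by $n$ polynomials of
degree at most two in $n$ variables.
\end{theorem}

Before proving the theorem, we build the clock for a given formula $\Psi$. Set
$e = |\EE|$ and $n = h+1$. Let $\ell_1 < \cdots < \ell_n$ be the first $n$ primes
larger than $e^2$. They have polynomial size. Their product $L$ is odd and
satisfies $L \geq 17^{h+1}$, so Proposition \ref{prop:word} applies.

A time $t \in \{0,\ldots,L-1\}$ is determined by the bits $x_{ij}$, where
$0 \leq j < \ell_i$ and $x_{ij} = 1$ exactly when $t \equiv j$ modulo $\ell_i$.
Chinese remaindering and Proposition \ref{prop:word} give a Boolean circuit of
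polynomial size $g$ that reads these bits and reports, for each $c \in \EE$,
whether $a_t = c$. Arithmetize it, and add its outputs with the coefficients $c$.
We obtain a circuit for a polynomial $A$ over $\EE$, of degree at most $2^g$,
such that $A(x_{ij}) = a_t$ for every $t$.

We now choose the field. Let $k$ be the least prime with $k > \ell_n$ and
$e^k > 2^g \ell_n L$. Put
$$ r = e^k \qquad \text{and} \qquad q = r^2 . $$
Then $k$ has polynomial size, and $p^2$ divides $q$. The degree $4k$ of $\FF_q$
over $\FF$ is coprime to $L$. So is $q-1$. Indeed, if $\ell_i$ divided $q-1$,
then the order of $e$ modulo $\ell_i$ would divide $\gcd(2k,\ell_i-1) = 2$.
This is impossible since $\ell_i > e^2$.

Let $\pi_i \in \FF[y_i]$ be monic and irreducible of degree $\ell_i$. It stays
irreducible over $\FF_q$. By the Chinese Remainder Theorem, the $L$ points of
the \emph{clock}
$$ \Theta \,=\, V\bigl(\pi_1(y_1),\ldots,\pi_n(y_n)\bigr) $$
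form a single cycle of $F : x \mapsto x^q$. Fix one of these points $\theta$.

There is a unique polynomial $\delta_{ij}(S_i,y_i)$, of degree less than
$\ell_i$ in each variable, whose value at a pair $(\eta,\eta')$ of roots of
$\pi_i$ is $1$ if $\eta' = F^j\eta$ and $0$ otherwise. These conditions are
invariant under the Galois group of $\FF$, so $\delta_{ij}$ has coefficients in
$\FF$. It is found in polynomial time by interpolation in the field
$\FF[y_i]/\langle \pi_i \rangle$. With the key $S = (S_1,\ldots,S_n)$, we set
$$ a(S,y) \,=\, A\bigl(\delta_{ij}(S_i,y_i)\bigr) \qquad \text{and} \qquad
P(S) \,=\, \tr\, T\bigl(a(S,F^{L-1}\theta)\bigr) \cdots T\bigl(a(S,\theta)\bigr). $$
The polynomial $a$ has a circuit of polynomial size over $\EE$.

\begin{proposition}[Interpolation Formula] \label{prop:interp}
The polynomial $P$ has coefficients in $\EE$. There are weights $w(s) \in \FF_r$,
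computable in polynomial time from $s \in \FF_r^n$, such that
$$ \sum_{s \in \FF_r^n} w(s) \,=\, 1 \qquad \text{and} \qquad
\sum_{s \in \FF_r^n} w(s)\,P(s) \,=\, 2 + [\Psi]. $$
\end{proposition}

\begin{proof}
Applying $F$ to the coefficients permutes the $L$ factors cyclically, so it
fixes $P$. The coefficients hence lie in $\EE(\theta) \cap \FF_q$. This field is
$\EE$, because $L$ and $2k$ are coprime.

At the key $S = \theta$, the values $\delta_{ij}(\theta_i,F^t\theta_i)$ are the
bits $x_{ij}$ of the time $t$. Thus $a(\theta,F^t\theta) = a_t$, and
(\ref{eq:word}) gives $P(\theta) = 2+[\Psi]$. This value is fixed by $F$, so $P$
takes it at every point of $\Theta$.

The degree of $P$ is at most $2^g \ell_n L$, which is less than $r$. Lagrange
interpolation therefore gives the polynomial identity
$$ P(S) \,=\, \sum_{s \in \FF_r^n} P(s) \prod_{i=1}^n \bigl(1-(S_i-s_i)^{r-1}\bigr). $$
Average both sides over $S \in \Theta$, which is allowed since $p$ does not
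divide $L$. This yields the second identity of the proposition, with
$$ w(s) \,=\, \prod_{i=1}^n \frac{1}{\ell_i} \sum_{\pi_i(\eta) = 0} \bigl(1-(\eta-s_i)^{r-1}\bigr). $$
Each inner sum is a trace from $\FF_r[y_i]/\langle \pi_i \rangle$ to $\FF_r$, and
it is computed by repeated squaring. The same argument for the constant
polynomial $1$ gives the first identity.
\end{proof}

Recovering a hard value by interpolation from other values is the idea behind
random self-reducibility \cite{BF}. Here the number of values is exponential.
The oracle will add them up for us, by way of Lemma \ref{lem:sum}.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
It suffices to compute $[\Psi]$ with an oracle for separable triangular systems.
By Remark \ref{rmk:NP}, we can first find the polynomials
$\pi_0,\pi_1,\ldots,\pi_n$, an embedding of $\EE$ in $\FF_q$, the prime factors
of $q-1$, and a generator $\zeta$ of $\FF_q^*$. Put $\gamma_d = \zeta^{(q-1)/d}$.

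For $s \in \FF_r^n$, the polynomial $a_s(y) = a(s,y)$ has coefficients in
$\FF_q$. Its matrix (\ref{eq:N}) has determinant one and trace $P(s) \in \FF_r$.
Hence its eigenvalues lie in $\FF_{r^2} = \FF_q$. Propositions \ref{prop:trace}
and \ref{prop:interp} combine to
$$ 2 + [\Psi] \,=\, \kappa_0 \,-\, \sum_{s \in \FF_r^n} \sum_{u \in \FF_q^*}
w(s)\,\kappa(u^L)\; \nu(a_s,u). $$
Fix an $\FF_p$-linear map $\phi : \FF_q \to \FF_p$ with $\phi(1) = 1$. Let
$c(s,u) \in \{0,\ldots,p-1\}$ represent $\phi\bigl(w(s)\kappa(u^L)\bigr)$. After
applying $\phi$, we obtain
\begin{equation} \label{eq:final}
2 + [\Psi] \,\equiv\, \kappa_0 - \Sigma \pmod p, \qquad \text{where} \quad
\Sigma \,=\, \sum_{s,u} c(s,u)\,\nu(a_s,u) \,\in\, \ZZ .
\end{equation}

It remains to compute $\Sigma$. Consider the tuples $(s,u,d,j)$ in which $d$ is a
squarefree divisor of $q-1$ and $0 \leq j < c(s,u)$. Encode them injectively by
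strings $b \in \{0,1\}^B$ of polynomial length, with $d$ given by its set of
prime factors. Valid strings are recognized in polynomial time. For a valid
string put $\epsilon(b) = \mu(d)$ and $X_b = X(a_s,u,\gamma_d)$. For all other
strings put $\epsilon(b) = 0$. By (\ref{eq:nu}), and since the $\mu(d)$ add up to
zero,
\begin{equation} \label{eq:signed}
\varphi(q-1)\, \Sigma \,=\, \sum_{\epsilon(b) \neq 0} \epsilon(b)\, \omega(X_b)
\qquad \text{and} \qquad \sum_b \epsilon(b) \,=\, 0 .
\end{equation}
Let $X_*$ be the scheme (\ref{eq:X}) for the parameters $(s,u,\gamma) = (0,1,1)$.
For each sign, let $X_b^{\pm}$ be $X_b$ if $\epsilon(b) = \pm 1$, and $X_*$
otherwise. All these schemes are specializations of one triangular system in
$(y,z,v)$. They are separable, and their parameters $(s,u,\gamma)$ are computed
from $b$ in polynomial time. Lemma \ref{lem:sum} produces separable triangular
systems $X^+$ and $X^-$ over $\FF$ with
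$\omega(X^\pm) = \sum_b \omega(X_b^\pm)$.

By the second equation in (\ref{eq:signed}), the scheme $X_*$ occurs as the
filler equally often in $X^+$ and in $X^-$. The first equation now gives
$$ \omega(X^+) - \omega(X^-) \,=\, \varphi(q-1)\,\Sigma . $$
We know $\varphi(q-1)$ from the prime factors of $q-1$. So two oracle calls
determine $\Sigma$, and (\ref{eq:final}) determines $[\Psi]$. The statement about
quadrics follows by introducing gate variables, as in Section \ref{sec:cycles}.
\end{proof}

\section{Polynomial Space and Beyond} \label{sec:space}

This section supplies the upper bound, with no restriction on $X$. As in
\cite{BS}, we count the locally constant functions on a smooth open subset. In
place of differential forms we use Berlekamp's equation \cite{Ber}.

\begin{theorem} \label{thm:upper}
For every finite field $\FF$, the problem $\IC$ lies in $\mathsf{FPSPACE}$.
Hence it is $\mathsf{FPSPACE}$-complete, and it is not in
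$\mathsf{FP}^{\mathsf{CH}}$ unless $\mathsf{CH} = \mathsf{PSPACE}$.
\end{theorem}

Write $R_B$ for the space of polynomials over $\FF$ of degree at most $B$. We
call a number \emph{exponential} if its logarithm is polynomial in the input
size. Three known facts will be used. In the last two, $n \geq 2$.
\begin{enumerate}
\item[(a)] Ranks and bases of kernels and images of matrices over $\FF$ are
computable in uniform polylogarithmic depth \cite{BGH, Mul}. For matrices of
exponential size whose entries are computable in polynomial space, they are thus
computable in polynomial space \cite{Bor}.
\item[(b)] If $W \subseteq \overline{\FF}{}^n$ is defined by polynomials of
degree at most $B$, then the degrees of its components add up to at most $B^n$.
Any union of these components is defined by polynomials of degree at most $B^n$
\cite{Hei}. If the union is Galois invariant, then these polynomials can be taken
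over $\FF$, since $\FF$ is perfect.
\item[(c)] If polynomials $g_i$ of degree at most $B \geq 3$ in $n$ variables
have no common zero over $\overline{\FF}$, then $1 = \sum h_i g_i$ with
$\deg(h_ig_i) \leq B^n$ \cite{Kol}.
\end{enumerate}

\begin{lemma} \label{lem:linear}
Let $W$ be defined by exponentially many polynomials $g_i$ of exponential degree
in polynomially many variables, with coefficients computable in polynomial space.
Let $I(W)$ be its radical ideal. One can compute in polynomial space a basis of
$I(W) \cap R_B$, for exponential $B$, and the number of connected components of
$W$ over $\FF$.
\end{lemma}

\begin{proof}
Let $g \in R_B$. Apply (c) to the $g_i$ and $1-wg$, and substitute $w = 1/g$.
This shows that $g \in I(W)$ if and only if $g^Q = \sum h_i g_i$, where $Q$ is a
fixed exponential power of $|\FF|$ and the $h_i$ obey a fixed exponential degree
bound. The map $g \mapsto g^Q$ is $\FF$-linear. So the first claim follows from
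(a).

By (b) and (c), the indicator function of each connected component is
represented by a polynomial in $R_B$, for some fixed exponential $B$. These
indicators form a basis for the functions on $W$ that satisfy $g^{|\FF|} = g$.
Their number therefore equals
$$ \dim \bigl\{ g \in R_B \,:\, g^{|\FF|}-g \in I(W) \bigr\} \,-\, \dim \bigl( I(W) \cap R_B \bigr). $$
Both terms are computed by the first claim and (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We may assume that $X \subseteq \mathbb{A}^n$ is defined in degree two, and we
give it the reduced structure. Put $D = 2^n$. Compute a basis of $I(X) \cap R_D$,
and let $J$ be its Jacobian matrix. On a geometric component $Y$ of dimension
$d$, the rank of $J$ is at most $n-d$.

We claim that equality holds at a general point $x$ of $Y$. This is clear for
$d = n$. For $d < n$, a general linear projection to a space of dimension $d+1$
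maps $Y$ onto a hypersurface of degree at most $\deg Y$, isomorphically near $x$.
The equations of these hypersurfaces pull back to polynomials whose differentials
span the conormal space of $Y$ at $x$. Multiply them, for each other component
$Y'$, by a polynomial of degree at most $\deg Y'$ that vanishes on $Y'$ but not
at $x$. By (b), the products lie in $(I(X) \cap R_D) \otimes \overline{\FF}$.
This proves the claim.

Let $M_j$ be the set of $j \times j$ minors of $J$, with $M_0 = \{1\}$. Fix $d$,
and let $X_{<d}$ be the union of the components of dimension less than $d$. By
the claim, these are exactly the components on which $M_{n-d+1}$ does not vanish
identically. Hence
$$ I(X_{<d}) \cap R_D \,=\, \bigl\{ g \in R_D \,:\, g \cdot M_{n-d+1} \subseteq I(X) \bigr\}. $$
This space defines $X_{<d}$, by (b), and we compute a basis by Lemma
\ref{lem:linear} and (a). List the products of the basis elements with the minors
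in $M_{n-d}$ as $h_0,h_1,\ldots,h_l$. Both $l$ and the degrees are exponential,
and the coefficients are computable in polynomial space.

Let $U$ be the open subset of $X$ where some $h_i$ is nonzero. A point of $U$
lies outside $X_{<d}$, and $J$ has rank at least $n-d$ there. So all components
through that point have dimension $d$, and $X$ is smooth there. By the claim, $U$
meets every component of dimension $d$. The affine scheme
$$ W \,=\, \bigl\{ (x,t,w) \,:\, x \in X,\ \ w \cdot \bigl(h_0(x) + h_1(x)\,t + \cdots + h_l(x)\,t^l\bigr) = 1 \bigr\} $$
is isomorphic to a dense open subset of $U \times \mathbb{A}^1$. It is smooth, so
its connected components are irreducible. They correspond to the $d$-dimensional
components of $X$. We count them by Lemma \ref{lem:linear} and sum over $d$.
The remaining assertions follow from Theorem \ref{thm:hard}.
\end{proof}

Since our hard instances are separable, they lift to characteristic zero.

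\begin{corollary}
Fix a prime $p$. Counting the irreducible components over $\QQ_p$ of a
zero-dimensional system with integer coefficients is $\mathsf{FPSPACE}$-hard.
\end{corollary}

\begin{proof}
Take a separable triangular system over $\FF_p$, and lift the constants in its
circuits to integers. The quotient ring over $\ZZ_p$ is finite and free, and its
reduction is a product of $\omega(X)$ fields. By Hensel's Lemma, it is a product
of $\omega(X)$ rings of integers in unramified extensions of $\QQ_p$. Now apply
Theorem \ref{thm:hard}.
\end{proof}

We conclude with the limits of the method. The number of geometric points in our
instances is simply the product of the degrees $d_i$, so all the difficulty lies
in the Galois action. Theorem \ref{thm:hard} thus gives no lower bound for
counting components over $\overline{\FF}$ or over $\CC$. Likewise, Proposition
\ref{prop:trace} needs schemes with many components. We do not know whether
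deciding $\omega(X) = 1$ is already $\mathsf{PSPACE}$-hard.

\end{document}
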